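\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Amenable Fourier algebras of discrete hypergroups and central algebras on compact and discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Fourier algebra $A(H)$ of a discrete commutative regular Fourier hypergroup is amenable if and only if the Haar measure of $H$ is a multiplier of $A(H)$, and we prove the corresponding characterization of operator amenability in the non-commutative case. Boundedness of the Haar measure is therefore necessary, as Alaghmandan and Crann conjectured. An example shows that it is not sufficient. As an application we complete the proof of the Azimifard--Samei--Spronk conjecture: for a compact group $G$, the algebra $ZL^1(G)$ is amenable if and only if $G$ has an open abelian subgroup. A companion theorem on hypergroup algebras proves the analogous conjecture of Alaghmandan and Spronk for $ZA(G)$. We also determine when these two central algebras are amenable for discrete FC groups, and when the center of the group algebra of a compact quantum group of Kac type is operator amenable.
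\end{abstract}

\section{Introduction}

The group algebra $L^1(G)$ of a compact group is always amenable, but its center $ZL^1(G)$ often is not. Azimifard, Samei and Spronk \cite{ass} showed that $ZL^1(G)$ is not amenable when $G$ is connected and non-abelian, or is an infinite product of non-abelian finite groups. They conjectured that $ZL^1(G)$ is amenable exactly when $G$ has an open abelian subgroup. They also asked whether the amenability constant for a finite group must grow with its largest character degree, which would have settled the profinite case. The answer to that question is negative \cite{acs2}.

Alaghmandan and Crann \cite{ac} approached the conjecture through hypergroups, using the fact that $ZL^1(G)$ is the Fourier algebra of the discrete hypergroup $\Irr(G)$. Let $H$ be a discrete commutative regular Fourier hypergroup with Haar measure $h$. Their main theorem \cite[Theorem~4.4]{ac} states that $A(H)$ is amenable if $H$ satisfies $(P_2)$, $B(H\times H)=B_\lambda(H\times H)$, and $h$ takes finitely many values. This proves that an open abelian subgroup is sufficient. They conjectured in turn that $A(H)$ is never amenable when $h$ is unbounded. The necessity of an open abelian subgroup is still listed as open in the recent paper \cite{vu}.

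Our main result, Theorem~\ref{t:main}, gives a necessary and sufficient condition and does not require commutativity. If $H$ is a discrete hypergroup for which $A(H)$ is a completely contractive Banach algebra, then
\[
A(H)\ \text{is operator amenable}\quad\Longleftrightarrow\quad h\in B_\lambda(H).
\]
For a discrete group we have $h=1$, and this is the discrete case of Ruan's theorem \cite{ru}. For a commutative regular Fourier hypergroup it says that $A(H)$ is amenable if and only if $h$ is a multiplier of $A(H)$. Both conjectures above follow, and the first two hypotheses of \cite[Theorem~4.4]{ac} turn out to be redundant. One might expect the criterion to reduce to boundedness of $h$. We disprove this by constructing two hypergroups whose Haar measures have the same bounded range, only one of which has an amenable Fourier algebra.

We then turn to the hypergroup algebra $\ell^1(H)$. Extending work of Lasser \cite{la}, Alaghmandan \cite{ma5} proved that it is not amenable if $H$ is commutative, satisfies $(P_2)$, and $h$ tends to infinity. For a class of hypergroups that includes the duals of compact groups and the conjugacy class hypergroups of FC groups, we show that it is enough for $h$ to be unbounded. This proves the conjecture of Alaghmandan and Spronk \cite{as} that the central Fourier algebra $ZA(G)$ of a compact group is amenable only if $G$ is virtually abelian; special cases are in \cite{ma5,as,vu}. It also shows that an FC group with $Z\ell^1(G)$ amenable has a finite derived subgroup. Alaghmandan, Choi and Samei \cite{acs} asked this question and answered it for restricted direct products of finite groups.

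Section~\ref{s:prelim} fixes notation. Section~\ref{s:main} contains the main theorem, followed by the two examples in Subsection~\ref{ss:example}. Hypergroup algebras are treated in Section~\ref{s:l1}. The applications to compact groups, discrete groups and compact quantum groups are collected in Section~\ref{s:appl}.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Discrete hypergroups}

Our references for hypergroups are \cite{bh,je}. Throughout, $H$ is a discrete hypergroup with identity $e$ and involution $x\mapsto\tilde x$. We identify points with point masses, so that $x\cdot y$ is a finitely supported probability measure, and we write $f(x\cdot y)=\sum_z(x\cdot y)(z)f(z)$. The point masses span a $*$-algebra $\C H$, whose completion in the total variation norm is the \emph{hypergroup algebra} $\ell^1(H)$. We regard the normalized left Haar measure as the function
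\[
h(x)=(\tilde x\cdot x)(e)^{-1}\geq 1 .
\]

Let $\lambda$ be the left regular representation on $L^2(H)=\ell^2(H,h)$. The contractions $\lambda(x)$ generate the $C^*$-algebra $C^*_\lambda(H)$ and the von Neumann algebra $\VN(H)$. The unit vector $\Omega=1_{\{e\}}$ is cyclic for $\VN(H)$. It is also separating, because right convolutions by point masses are bounded and commute with $\lambda$. The state $\tau=\la\,\cdot\,\Omega,\Omega\ra$ satisfies
\begin{equation}\label{e:orth}
\tau(\lambda(\tilde y)\lambda(x))=\la\lambda(x)\Omega,\lambda(y)\Omega\ra=\frac{\delta_{x,y}}{h(x)} .
\end{equation}
The Fourier coefficients of $b\in\VN(H)$ are $c_y(b)=h(y)\tau(\lambda(\tilde y)b)$, so that $c_y(\lambda(x))=\delta_{x,y}$.

The hypergroup is \emph{unimodular} if $h(\tilde x)=h(x)$ for all $x$. In that case $\tau$ is a trace, and $U\lambda(x)\Omega=\lambda(\tilde x)\Omega$ defines a self-adjoint unitary $U$ fixing $\Omega$. Since $U\lambda(y)U$ is right multiplication by $\lambda(\tilde y)$, the commutation theorem for traces gives
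\begin{equation}\label{e:comm}
U\,\VN(H)'\,U=\VN(H).
\end{equation}

\begin{lem}\label{l:unimod}
If $h$ is bounded, then $H$ is unimodular.
\end{lem}

\begin{proof}
Put $r(x)=h(x)/h(\tilde x)$. Then $(x\cdot a)(e)=r(x)(a\cdot x)(e)$ for $a\in\C H$, and hence $(x\cdot y\cdot\tilde z)(e)=r(x)r(y)(\tilde z\cdot x\cdot y)(e)$. For $z\in\supp(x\cdot y)$ this reads $r(z)=r(x)r(y)$. Thus the range of $r$ is a bounded subgroup of $(0,\infty)$, so $r=1$.
\end{proof}

\subsection{Fourier algebras of hypergroups}

The \emph{Fourier space} $A(H)=\VN(H)_*$ and the \emph{reduced Fourier--Stieltjes space} $B_\lambda(H)=C^*_\lambda(H)^*$ are regarded as spaces of bounded functions on $H$ through $u(x)=\la u,\lambda(x)\ra$; see \cite{mu1}. The space $c_c(H)$ of finitely supported functions is dense in $A(H)$, and $A(H)\subseteq B_\lambda(H)$ isometrically. On bounded subsets of $B_\lambda(H)$, weak$^*$ convergence is pointwise convergence. The bipolar theorem therefore gives the following fact.
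\begin{itemize}
\item[(F)] The closed unit ball of $B_\lambda(H)$ is the pointwise closure of $\{u\in c_c(H):\norm{u}_{A(H)}\le1\}$.
\end{itemize}
Reiter's condition $(P_2)$ holds if and only if $1\in B_\lambda(H)$ (see \cite[Lemma~4.4]{sk} and \cite{ma5}), and we use it only in this form. We have $C^*_\lambda(H\times H)=C^*_\lambda(H)\otimes_{\min}C^*_\lambda(H)$, and $A(H\times H)$ is the operator space projective tensor product $A(H)\widehat\otimes A(H)$ \cite[Theorem~7.2.4]{er}.

One calls $H$ a \emph{regular Fourier hypergroup} if $A(H)$, with its own norm, is a Banach algebra under pointwise multiplication \cite{mu1}. It is a \emph{completely Fourier hypergroup} if this Banach algebra is completely contractive \cite{ma18}. In the latter case $A(H)$ is \emph{operator amenable} precisely when it has a bounded approximate diagonal in $A(H)\widehat\otimes A(H)$ \cite{ru}.

Let $H$ be completely Fourier. The adjoint of the multiplication is a normal complete contraction
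\[
\Gamma:\VN(H)\to\VN(H)\overline\otimes\VN(H),\qquad\Gamma(\lambda(x))=\lambda(x)\otimes\lambda(x).
\]
It is unital, hence completely positive. Composition with $\Gamma$ is a positive contraction
\[
\m:B_\lambda(H\times H)\to B_\lambda(H),\qquad \m(w)(x)=w(x,x).
\]
In particular, $B_\lambda(H)$ is a Banach algebra in which products of positive functionals are positive. For $u\in c_c(H)$, the map $M_u=(\id\otimes u)\Gamma$ sends $\VN(H)$ into $C^*_\lambda(H)$, and
\begin{equation}\label{e:Mu}
M_u(b)=\sum_y u(y)c_y(b)\lambda(y),\qquad\norm{M_u}_{cb}\le\norm{u}_{A(H)} .
\end{equation}
Let $MA(H)$ be the algebra of functions $u$ with $uA(H)\subseteq A(H)$. The density of $c_c(H)$, the closed graph theorem and (F) give
\begin{equation}\label{e:mult}
B_\lambda(H)\subseteq MA(H),\qquad MA(H)\,B_\lambda(H)\subseteq B_\lambda(H).
\end{equation}

Suppose now that $H$ is commutative. Let $\varpi$ be its Plancherel measure, which is a probability measure, and let $S=\supp\varpi$. The compact set $S$ of characters is closed under complex conjugation. We have $C^*_\lambda(H)=C(S)$, with $\lambda(x)$ corresponding to $\chi\mapsto\chi(x)$. So every $u\in B_\lambda(H)$ is $\int_S\chi\,d\mu_u(\chi)$ for a unique $\mu_u\in M(S)$, and $A(H)\cong L^1(S,\varpi)$. Consequently a commutative regular Fourier hypergroup is completely Fourier, and operator amenability of its Fourier algebra is the same as amenability (see the proof of \cite[Proposition~3.4]{ac}). For such a hypergroup each $|\chi|^2$ with $\chi\in S$ is a state, and so by \eqref{e:orth} is
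\begin{equation}\label{e:1/h}
\frac1h=\int_S|\chi|^2\,d\varpi(\chi)\in B_\lambda(H).
\end{equation}

\section{Amenability of the Fourier algebra}\label{s:main}

In this section $H$ is a discrete completely Fourier hypergroup and $\Delta=\{(x,x):x\in H\}$. The first lemma is a form of \cite[Lemma~4.1]{ac}, which goes back to \cite{ass} for compact groups.

\begin{lem}\label{l:diag}
$A(H)$ is operator amenable if and only if $1_\Delta\in B_\lambda(H\times H)$. In this case $H$ satisfies $(P_2)$.
\end{lem}

\begin{proof}
Testing a bounded approximate diagonal against the functions $1_{\{x\}}$ shows that it converges pointwise to $1_\Delta$. Hence $1_\Delta\in B_\lambda(H\times H)$ by (F).

Conversely, if $1_\Delta\in B_\lambda(H\times H)$, then $1=\m(1_\Delta)\in B_\lambda(H)$. By (F) there is a bounded net $(e_i)$ in $c_c(H)$ converging pointwise to $1$, and it is an approximate identity of $A(H)$. The functions $d_i=1_\Delta\circ(M_{e_i}\otimes\id)$, given by $d_i(x,y)=\delta_{x,y}e_i(x)$, form a bounded net in $A(H\times H)$. They satisfy $\m(d_i)=e_i$ and $u\cdot d_i=d_i\cdot u$ for all $u\in A(H)$.
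\end{proof}

For commutative $H$ and $u=1$, the function in the next lemma is the one used in the proof of \cite[Theorem~4.4]{ac}.

\begin{lem}\label{l:J}
Suppose that $H$ is unimodular and $u\in B_\lambda(H)$. Then the function $Ju(x,y)=\delta_{x,y}\,u(x)/h(x)$ belongs to $B_\lambda(H\times H)$, and $\norm{Ju}\le\norm u$.
\end{lem}

\begin{proof}
By (F) we may assume that $u\in c_c(H)$. Put $a=\sum_xu(x)h(x)\lambda(\tilde x)$. By \eqref{e:orth}, $u=\tau(a\,\cdot\,)$ and $Ju=(\tau\otimes\tau)(\Gamma(a)\,\cdot\,)$. So $\norm u=\norm a_1$ and $\norm{Ju}=\norm{\Gamma(a)}_1$, where these are the tracial $L^1$-norms. The map $\Gamma$ is completely positive and $(\tau\otimes\tau)\circ\Gamma=\tau$. It is therefore contractive for the $L^1$-norms.
\end{proof}

We also need the density of bounded vectors in a normal representation, a standard fact from the spatial theory of von Neumann algebras \cite{co}.

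\begin{lem}\label{l:bounded}
Let $\rho$ be a unital $*$-representation of $C^*_\lambda(H)$ on $\cK$ whose coefficient functions all belong to $A(H)$. Then the vectors $V\Omega$, where $V:L^2(H)\to\cK$ is bounded and $Vb=\rho(b)V$ for all $b\in C^*_\lambda(H)$, are dense in $\cK$.
\end{lem}

\begin{proof}
Let $\xi\in\cK$. The functional $\la\rho(\cdot)\xi,\xi\ra$ extends to a normal functional on $\VN(H)$, which is positive by Kaplansky's density theorem. As $\VN(H)$ has a separating vector, this functional equals $\la\,\cdot\,\zeta,\zeta\ra$ for some $\zeta\in L^2(H)$ \cite[Theorem~7.2.3]{kr}. Hence $b\zeta\mapsto\rho(b)\xi$ extends to an intertwining partial isometry $T$ with $T\zeta=\xi$. Since $\VN(H)'\Omega$ is dense, we can take $V=Tb'$ with $b'\in\VN(H)'$ and $b'\Omega$ close to $\zeta$.
\end{proof}

We can now prove the main result. The proof of necessity uses $1_\Delta$ twice. We first approximate it by a functional that comes from a completely bounded map, and we then use $1_\Delta$ itself to extract the diagonal entries of that map.

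\begin{thm}\label{t:main}
Let $H$ be a discrete completely Fourier hypergroup with Haar measure $h$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $A(H)$ is operator amenable.
\item[$(ii)$] $h\in B_\lambda(H)$.
\item[$(iii)$] $H$ satisfies $(P_2)$ and $h\in MA(H)$.
\end{itemize}
In particular, these conditions force $h$ to be bounded.
\end{thm}

\begin{proof}
$(ii)\Rightarrow(i)$. The function $h$ is bounded, so $H$ is unimodular by Lemma~\ref{l:unimod}. Lemma~\ref{l:J} gives $1_\Delta=Jh\in B_\lambda(H\times H)$, and Lemma~\ref{l:diag} applies.

\medskip
$(i)\Rightarrow(ii)$. Write $C=C^*_\lambda(H)$. By Lemma~\ref{l:diag}, the algebra $B_\lambda(H)$ is unital and $1_\Delta$ is a bounded functional on $C\otimes_{\min}C$. So $1_\Delta=\la\pi(\cdot)\xi,\eta\ra$ for a unital $*$-representation $\pi$ of $C\otimes_{\min}C$ on a Hilbert space $\cK$. After compressing to the cyclic subspace of $\xi$, and then to that of the projection of $\eta$, we may assume that $\xi$ and $\eta$ are both cyclic. Put $\pi_1(a)=\pi(a\otimes1)$ and $\pi_2(b)=\pi(1\otimes b)$.

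\emph{Step 1: approximation.} The coefficient function of $\pi_2$ at the vectors $\pi(\lambda(x_1)\otimes\lambda(y_1))\xi$ and $\pi(\lambda(x_2)\otimes\lambda(y_2))^*\eta$ is
\[
y\longmapsto\sum_z(x_2\cdot x_1)(z)\,(y_2\cdot y\cdot y_1)(z)=\sum_z(x_2\cdot x_1)(z)\;c_z\big(\lambda(y_2)\lambda(y)\lambda(y_1)\big).
\]
The sum is finite and each $c_z$ is normal, so this function lies in $A(H)$. By cyclicity, and since $A(H)$ is closed in $B_\lambda(H)$, every coefficient function of $\pi_2$ lies in $A(H)$. Applying Lemma~\ref{l:bounded} to approximate $\xi$ and $\eta$, we find bounded operators $V,W:L^2(H)\to\cK$ with $Vb=\pi_2(b)V$ and $Wb=\pi_2(b)W$ for $b\in C$, such that
\[
w=\la\pi(\cdot)V\Omega,W\Omega\ra\quad\text{satisfies}\quad\norm{1_\Delta-w}_{B_\lambda(H\times H)}\le\tfrac12 .
\]
Put $v=\m(w)$. Then $\norm{1-v}_{B_\lambda(H)}\le\frac12$, so $v$ is invertible in $B_\lambda(H)$.

\emph{Step 2: $h$ is bounded.} Let $K=\norm V\norm W$ and $\Phi(a)=W^*\pi_1(a)V$ for $a\in C$. Then $\norm\Phi_{cb}\le K$. Since $\pi_1$ and $\pi_2$ commute, $\Phi$ takes values in $\VN(H)'$. Moreover,
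\begin{equation}\label{e:v}
v(x)=\la\pi_1(\lambda(x))\pi_2(\lambda(x))V\Omega,W\Omega\ra=\la\Phi(\lambda(x))\lambda(x)\Omega,\Omega\ra .
\end{equation}
Thus $\frac12\le|v(x)|\le K\norm{\lambda(x)\Omega}=Kh(x)^{-1/2}$. So $h\le4K^2$, and $H$ is unimodular by Lemma~\ref{l:unimod}.

\emph{Step 3: $hv\in B_\lambda(H)$.} By \eqref{e:comm}, $\Psi(a)=U\Phi(a)U$ defines a map $\Psi:C\to\VN(H)$ with $\norm\Psi_{cb}\le K$. As $\tau$ is a trace, \eqref{e:v} becomes
\begin{equation}\label{e:hv}
v(x)=\tau\big(\Psi(\lambda(x))\lambda(\tilde x)\big)=\frac{c_x(\Psi(\lambda(x)))}{h(x)} .
\end{equation}
The constant function $1$ is a character of $C$, so it has norm one. By (F), choose $e_i\in c_c(H)$ with $\norm{e_i}_{A(H)}\le1$ and $e_i\to1$ pointwise. The maps $M_{e_i}\Psi:C\to C$ have completely bounded norm at most $K$. Hence
\[
w_i=1_\Delta\circ(M_{e_i}\Psi\otimes\id)
\]
is a functional on $C\otimes_{\min}C$ of norm at most $K\norm{1_\Delta}$. By \eqref{e:Mu} and \eqref{e:hv},
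\[
\m(w_i)(x)=\sum_ye_i(y)\,c_y(\Psi(\lambda(x)))\,1_\Delta(y,x)=e_i(x)h(x)v(x).
\]
Thus $hv$ is the pointwise limit of a bounded net in $B_\lambda(H)$, and so it belongs to $B_\lambda(H)$. By Step 1, $h=(hv)v^{-1}\in B_\lambda(H)$.

\medskip
Finally, $(i)$ and $(ii)$ together imply $(iii)$ by Lemma~\ref{l:diag} and \eqref{e:mult}. If $(iii)$ holds, then $h=h\cdot1\in B_\lambda(H)$ by \eqref{e:mult}.
\end{proof}

In the commutative case $(P_2)$ need not be assumed.

\begin{cor}\label{c:comm}
Let $H$ be a discrete commutative regular Fourier hypergroup. Then $A(H)$ is amenable if and only if $h\in MA(H)$. In particular, $A(H)$ is not amenable if $h$ is unbounded, and it is amenable if $h$ takes finitely many values.
\end{cor}

\begin{proof}
If $h\in MA(H)$, then $1=h\cdot(1/h)\in B_\lambda(H)$ by \eqref{e:mult} and \eqref{e:1/h}. So the equivalence follows from Theorem~\ref{t:main}. If $h$ takes finitely many values, then by interpolation it is a polynomial in $1/h$, which belongs to $MA(H)$.
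\end{proof}

\begin{cor}\label{c:integer}
Let $H$ be a discrete completely Fourier hypergroup for which $h$ is integer valued. Then $A(H)$ is operator amenable if and only if $H$ satisfies $(P_2)$ and $h$ is bounded.
\end{cor}

\begin{proof}
Necessity is contained in Theorem~\ref{t:main}. Conversely, Lemmas~\ref{l:unimod} and~\ref{l:J} give $1/h=\m(J1)\in B_\lambda(H)$. As $h$ takes finitely many values, it is a polynomial in $1/h$, and so $h\in B_\lambda(H)$.
\end{proof}

\subsection{A bounded Haar measure is not sufficient}\label{ss:example}

Corollary~\ref{c:comm} places amenability of $A(H)$ between two conditions on the range of $h$. In fact no condition on the range can characterize it.

\begin{thm}\label{t:example}
There are countable commutative regular Fourier hypergroups $H_1$ and $H_2$, both satisfying $(P_2)$, whose Haar measures have the same range, contained in $[1,8]$, such that $A(H_1)$ is amenable and $A(H_2)$ is not.
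\end{thm}

Both Fourier algebras will be quadratic extensions of the Fourier algebra of an abelian group, in the manner of Arens and Hoffman \cite{ah}. They are distinguished by the Wiener--Pitt phenomenon for Riesz products (see \cite{gm}); we prove the case that we need.

\begin{proof}
Let $E=\bigoplus_{k\ge1}\mathbb Z_2$, and regard its elements as finite sets of positive integers. Put $n_1(\gamma)=\max\gamma$ and $n_2(\gamma)=|\gamma|$, with $n_1(0)=0$. Both functions have range $\{0,1,2,\dots\}$ and vanish only at $0$. Let $n$ be either of them and set
\[
s(\gamma)=\tfrac78\,4^{-n(\gamma)} .
\]
The function $s$ is positive definite, so $\norm s_{B(E)}=\frac78$. Indeed, $4^{-n_1}=\frac34\sum_{j\ge0}4^{-j}1_{\{n_1\le j\}}$ is a convex combination of indicator functions of subgroups. The function $4^{-n_2}$ is the transform of the product measure on $\widehat E=\{\pm1\}^{\mathbb N}$ whose coordinates have mean $\frac14$.

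\emph{The hypergroup.} Let
\[
H=\{(\gamma,t)\in E\times\mathbb R:\ t^2=s(\gamma)t+\tfrac18\}.
\]
Over each $\gamma$ lie two roots, with product $-\frac18$. Let $I_\gamma$ be the closed interval between them. Then $I_0=[-\frac18,1]$. For $\gamma\ne0$ we have $0<s(\gamma)<\frac14$, so both roots have modulus in $[\frac14,\frac12]$, and $I_\gamma\supseteq[-\frac14,\frac14]$. Put $e=(0,1)$.

We claim that $tt'\in I_{\gamma+\gamma'}$ for all $(\gamma,t),(\gamma',t')\in H$. This is clear if one of the points is $e$. Otherwise $|tt'|\le\frac14$, which settles the case $\gamma\ne\gamma'$. If $\gamma=\gamma'$, then $tt'$ is $t^2$ or $-\frac18$, and both lie in $I_0$.

We may therefore define $(\gamma,t)\cdot(\gamma',t')$ to be the unique probability measure on the two points over $\gamma+\gamma'$ whose second coordinate has mean $tt'$. The linear bijection
\begin{equation}\label{e:iso}
\C H\to\C E\oplus\C E,\qquad(\gamma,t)\mapsto(\delta_\gamma,\,t\delta_\gamma),
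\end{equation}
is then multiplicative. So the product is associative and commutative, with identity $e$. The mass of $(\gamma,t)\cdot(\gamma',t')$ at $e$ is $\delta_{\gamma,\gamma'}(8tt'+1)/9$, which is non-zero exactly when the two points coincide. Hence $H$ is a hypergroup with trivial involution, and
\[
h(\gamma,t)=\frac9{8t^2+1}\in[1,8].
\]
Let $H_j$ be the hypergroup obtained from $n=n_j$. The range of $h$ is the same for $j=1$ and $j=2$.

\emph{The Fourier algebra.} Under \eqref{e:iso} the state $\tau$ becomes $\frac19\tau_E\oplus\frac89\tau_E$, where $\tau_E$ is the canonical trace on $\C E$. Thus $C^*_\lambda(H)=C^*(E)\oplus C^*(E)$, and $B_\lambda(H)$ consists of the functions
\[
(\gamma,t)\mapsto f(\gamma)+t\,g(\gamma)\qquad(f,g\in B(E)),
\]
with norm $\norm f_{B(E)}+\norm g_{B(E)}$. The space $A(H)$ corresponds to $f,g\in A(E)$. In particular, $H$ satisfies $(P_2)$. Since
\[
(f+tg)(f'+tg')=\big(ff'+\tfrac18gg'\big)+t\big(fg'+gf'+sgg'\big)
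\]
and $\frac18+\norm s_{B(E)}=1$, the norm is submultiplicative. So $H$ is a regular Fourier hypergroup.

Put $p=(1+2s^2)^{-1}$. Using $t^2=st+\frac18$, one checks that $(8t^2+1)(1-\frac12p-2spt)=1$. Therefore
\[
h=\big(9-\tfrac92p\big)-t\,(18sp).
\]
Every function on $H$ has a unique expression of the form $f+tg$. By Theorem~\ref{t:main}, $A(H)$ is thus amenable if and only if $p\in B(E)$. Note that $p(\gamma)=p_{n(\gamma)}$, where
\[
p_k=\frac1{1+\beta\,16^{-k}},\qquad\beta=\frac{49}{32}.
\]

\emph{The case $n=n_1$.} The sequence $(p_k)$ increases to $1$. So the series in
\[
p=1-\sum_{j\ge0}(p_{j+1}-p_j)1_{\{n_1\le j\}}
\]
converges absolutely in $B(E)$, and $A(H_1)$ is amenable.

\emph{The case $n=n_2$.} Suppose that $p$ is the transform of a complex measure $\nu$ on $\{\pm1\}^{\mathbb N}$. Let $X_N$ be the average of the first $N$ coordinates. For fixed $k$, the proportion of terms in the expansion of $X_N^k$ that have a repeated coordinate tends to $0$. Hence $\int X_N^k\,d\nu\to p_k$. The image measures $(X_N)_*\nu$ are bounded, and any weak$^*$ cluster point is a complex measure $\sigma$ on $[-1,1]$ with $\int z^k\,d\sigma(z)=p_k$ for all $k\geq 0$. Since $\beta<16$,
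\[
\int z^k\,z\,d\sigma(z)=p_{k+1}=\sum_{j\ge0}(-\beta/16)^j\,(16^{-j})^k\qquad(k\ge0).
\]
By the Weierstrass theorem, $z\,d\sigma(z)=\sum_j(-\beta/16)^j\delta_{16^{-j}}$. So $\sigma(\{16^{-j}\})=(-\beta)^j$ for all $j$, which is impossible because $\beta>1$. Thus $A(H_2)$ is not amenable.
\end{proof}

\section{Amenability of the hypergroup algebra}\label{s:l1}

In this section $H$ is a discrete commutative regular Fourier hypergroup satisfying $(P_2)$, so that $1\in S$. We call $h$ \emph{submultiplicative} if $h(z)\le h(x)h(y)$ whenever $z\in\supp(x\cdot y)$.

\begin{thm}\label{t:l1}
Let $H$ be a discrete commutative regular Fourier hypergroup that satisfies $(P_2)$ and has a submultiplicative Haar measure $h$. If $\ell^1(H)$ is amenable, then $h$ is bounded.
\end{thm}

For $u\in B_\lambda(H)$ and $\chi\in S$, write $u[\chi]=\mu_u(\{\chi\})$. For $f\in\ell^\infty(H)$, put $T_xf(y)=f(x\cdot y)$. The functionals in the first part of the next lemma are the $\chi$-means of character amenability \cite{klp}.

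\begin{lem}\label{l:atoms}
Let $u\in B_\lambda(H)$.
\begin{itemize}
\item[$(i)$] Let $\chi\in S$. If $\Lambda\in\ell^\infty(H)^*$ satisfies $\Lambda(\chi)=1$ and $\Lambda\circ T_x=\chi(x)\Lambda$ for all $x\in H$, then $\Lambda(u)=u[\chi]$.
\item[$(ii)$] $(u\chi)[\chi]\to u[1]$ as $\chi\to1$ in $S$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$. Restrict $\Lambda$ to a bounded functional on $B_\lambda(H)=M(S)$. There $T_x$ acts as multiplication by $\lambda(x)\in C(S)$. By density, $\Lambda(g\mu_u)=g(\chi)\Lambda(\mu_u)$ for all $g\in C(S)$. Take $0\le g\le1$ with $g(\chi)=1$, and let the support of $g$ shrink to $\{\chi\}$. Then $g\mu_u\to u[\chi]\delta_\chi$ in norm, and the claim follows.

$(ii)$. The claim is trivial for constant $u$. By linearity we may assume that $\mu_u\ge0$ and $u[1]=0$. Then $\mu_{u\chi}\ge0$. As $\chi\to1$ we have $\mu_{u\chi}\to\mu_u$ weak$^*$, because $u\chi\to u$ pointwise with bounded norm. For $g\in C(S)$ with $g\ge0$ and $g(1)=1$, it follows that
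\[
0\le\limsup_{\chi\to1}\,(u\chi)[\chi]\le\lim_{\chi\to1}\frac1{g(\chi)}\int g\,d\mu_{u\chi}=\int g\,d\mu_u .
\]
The infimum of the right side over such $g$ is $u[1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:l1}]
Let $D\in\ell^\infty(H\times H)^*$ be a virtual diagonal for $\ell^1(H)$. Then $D(T_xf\otimes g)=D(f\otimes T_xg)$ for $f,g\in\ell^\infty(H)$, and $D(\chi\otimes\chi)=1$ for $\chi\in S$. So Lemma~\ref{l:atoms}$(i)$ applies to $f\mapsto D(f\otimes\chi)$. Define a positive functional on $\ell^\infty(H)$ by $\nu(f)=|D|(f\otimes1)$. Since $|\chi|\le1$, we obtain
\begin{equation}\label{e:dom}
|u[\chi]|=|D(u\otimes\chi)|\le\nu(|u|)\qquad(u\in B_\lambda(H),\ \chi\in S).
\end{equation}
By the Markov--Kakutani theorem, $\ell^\infty(H)$ has a mean that is invariant under all $T_x$. By Lemma~\ref{l:atoms}$(i)$ it agrees with $u\mapsto u[1]$ on $B_\lambda(H)$. Hence $u\mapsto u[1]$ preserves pointwise inequalities.

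We claim that there are $c>0$ and an open neighborhood $O$ of $1$ in $S$ such that
\begin{equation}\label{e:claim}
|\chi|^2[1]\ge c\qquad(\chi\in O).
\end{equation}
Suppose not. We choose $\chi_1,\chi_2,\ldots\in S$ inductively so that, with $q_n=\prod_{k<n}(1-|\chi_k|^2)\in B_\lambda(H)$,
\[
|\chi_n|^2[1]\le2^{-n-2}\qquad\text{and}\qquad\big|(q_n\chi_n)[\chi_n]\big|\ge\tfrac12 .
\]
Given $\chi_1,\dots,\chi_{n-1}$, we have $q_n\ge1-\sum_{k<n}|\chi_k|^2$ pointwise, so $q_n[1]\ge\frac34$. By Lemma~\ref{l:atoms}$(ii)$, the second condition holds for every $\chi_n$ in some neighborhood of $1$. By assumption, that neighborhood contains a character satisfying the first condition.

Now $0\le q_n\le1$ and $q_n|\chi_n|^2=q_n-q_{n+1}$. So \eqref{e:dom} and the Cauchy--Schwarz inequality give
\[
\tfrac14\le\nu(q_n|\chi_n|)^2\le\nu(1)\,\nu(q_n-q_{n+1}).
\]
Summing over $n\le N$ yields $N/4\le\nu(1)^2$ for every $N$. This contradiction proves \eqref{e:claim}.

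Let $\sigma=\mu_{1/h}$, a probability measure on $S$. If $g\in C(S)$, $g\ge0$ and $g(1)=1$, then \eqref{e:1/h} and \eqref{e:claim} give
\[
\int g\,d\sigma=\int_S\Big(\int g\,d\mu_{|\chi|^2}\Big)d\varpi(\chi)\ge c\,\varpi(O).
\]
Hence $\sigma(\{1\})\ge c\,\varpi(O)>0$.

Finally, suppose that $h(x_n)\to\infty$, and fix $y\in H$. If $z\in\supp(x_n\cdot y)$, then $x_n\in\supp(z\cdot\tilde y)$, and so $h(x_n)\le h(z)h(y)$. Therefore
\[
0\le\int\chi(x_n)\chi(y)\,d\sigma(\chi)=\sum_z\frac{(x_n\cdot y)(z)}{h(z)}\le\frac{h(y)}{h(x_n)}\longrightarrow0 .
\]
The functions $\chi\mapsto\chi(y)$ span a dense subspace of $L^1(\sigma)$, and $|\chi(x_n)|\le1$. Thus $\int\chi(x_n)g(\chi)\,d\sigma(\chi)\to0$ for every $g\in L^1(\sigma)$. Taking $g=1_{\{1\}}$ gives $\sigma(\{1\})=0$, a contradiction.
\end{proof}

\section{Central algebras}\label{s:appl}

For a compact or discrete group $G$, let $ZA(G)$ denote the subalgebra of class functions in $A(G)$.

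\subsection{Application to compact groups}

The following corollary proves \cite[Conjecture~0.1]{ass} and the conjecture of \cite{as}. The new implications are $(i)\Rightarrow(iii)$ and $(ii)\Rightarrow(iii)$. Their converses are due to \cite{ac} and \cite{as}, respectively.

\begin{cor}\label{c:compact}
For a compact group $G$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $ZL^1(G)$ is amenable.
\item[$(ii)$] $ZA(G)$ is amenable.
\item[$(iii)$] $G$ has an open abelian subgroup.
\end{itemize}
\end{cor}

\begin{proof}
For $\pi\in\Irr(G)$, let $d_\pi$ be its degree and $\chi_\pi$ its character. Pointwise multiplication of the normalized characters $\chi_\pi/d_\pi$ makes $H=\Irr(G)$ a discrete commutative hypergroup with $h(\pi)=d_\pi^2$. It is regular Fourier and satisfies $(P_2)$, and there are isometric algebra isomorphisms $A(H)\cong ZL^1(G)$ and $\ell^1(H)\cong ZA(G)$; see \cite[Theorem~3.7]{ma} and \cite{ma5}. A constituent of $\pi\otimes\rho$ has degree at most $d_\pi d_\rho$, so $h$ is submultiplicative.

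By Moore's theorem \cite{mo}, $(iii)$ holds if and only if $\sup_\pi d_\pi<\infty$. So $(i)\Leftrightarrow(iii)$ follows from Corollary~\ref{c:comm}, and $(ii)\Rightarrow(iii)$ follows from Theorem~\ref{t:l1}. The implication $(iii)\Rightarrow(ii)$ is proved in \cite{as}.
\end{proof}

\begin{rem}
For compact groups, Steps 1 and 2 in the proof of Theorem~\ref{t:main} have a short measure-theoretic form. If $ZL^1(G)$ is amenable, there is a central measure $\mu$ on $G\times G$ with $\int\chi_\pi(s)\chi_\rho(t)\,d\mu(s,t)=d_\pi^2\delta_{\pi,\rho}$ \cite{ass}. Comparing Fourier coefficients, the second marginal of $d_\pi^{-1}\chi_\pi(s)\,d\mu(s,t)$ is $d_\pi\overline{\chi_\pi(t)}\,dt$. Let $F\in L^1(G)$ be the density of the absolutely continuous part of the second marginal of $|\mu|$. Then, for every $\pi$,
\[
|\chi_\pi|^2\le d_\pi|\chi_\pi|\le F\quad\text{almost everywhere.}
\]
If $d_{\pi_n}\to\infty$, then $\chi_{\pi_n}\to0$ almost everywhere, and dominated convergence contradicts $\norm{\chi_{\pi_n}}_2=1$.
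\end{rem}

\subsection{Application to discrete groups}

A discrete group is an \emph{FC group} if all its conjugacy classes are finite. In the next corollary, $(i)\Rightarrow(iii)$ is the converse of \cite[Corollary~4.8]{ac}, and $(ii)\Rightarrow(iii)$ answers the question of \cite{acs}.

\begin{cor}
For a discrete FC group $G$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $ZA(G)$ is amenable.
\item[$(ii)$] $Z\ell^1(G)$ is amenable.
\item[$(iii)$] The derived subgroup of $G$ is finite.
\end{itemize}
\end{cor}

\begin{proof}
Convolution of the uniform measures on conjugacy classes makes $H=\Conj(G)$ a discrete commutative hypergroup with $h(C)=|C|$ and $\ell^1(H)=Z\ell^1(G)$. It is regular Fourier and satisfies $(P_2)$, and $A(H)\cong ZA(G)$; see \cite{mu2} and \cite[Subsection~4.2]{ac}. A class contained in $CC'$ has at most $|C||C'|$ elements, so $h$ is submultiplicative.

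By a theorem of B.~H.~Neumann \cite[14.5.11]{rob}, $(iii)$ holds if and only if the conjugacy classes have bounded size. So $(i)\Leftrightarrow(iii)$ follows from Corollary~\ref{c:comm}, and $(ii)\Rightarrow(iii)$ follows from Theorem~\ref{t:l1}. The implication $(iii)\Rightarrow(ii)$ is due to Stegmeir \cite{st}; see also \cite[Theorem~2.2]{ass}.
\end{proof}

\subsection{Application to compact quantum groups}

The fusion rules of a compact quantum group need not be commutative, so here the non-commutative case of Theorem~\ref{t:main} is needed.

\begin{cor}
Let $\G$ be a compact quantum group of Kac type. The center $\mathcal Z(L^1(\G))$ is operator amenable if and only if $\G$ is co-amenable and its irreducible co-representations have bounded dimension.
\end{cor}

\begin{proof}
The fusion rules make $H=\Irr(\G)$ a discrete hypergroup with $h(\alpha)=(\dim\alpha)^2$. By \cite[Theorem~5.1]{ac}, $A(H)$ and $\mathcal Z(L^1(\G))$ are completely isometrically isomorphic as completely contractive Banach algebras. In particular, $H$ is completely Fourier. It satisfies $(P_2)$ if and only if $\G$ is co-amenable; see \cite{nt} and \cite[Section~5]{ac}. Now apply Corollary~\ref{c:integer}.
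\end{proof}

\end{document}
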